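# Rigged configurations and integral filtrations of all SL₂-plethysms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez, Martínez, Szwej and Wildon constructed a field-independent filtration of the $\mathrm{SL}_2$-module $\Delta^\lambda\operatorname{Sym}^dE$ when $\lambda$ has two rows. We construct such a filtration for every partition $\lambda$, over $\mathbb Z$. Its layers are explicit tensor products of one-row plethysms, indexed by the admissible configurations of Kirillov and Reshetikhin. We also prove an integral duality between conjugate partitions. Finally, we show that the filtration splits in characteristic $p>|\lambda|$ and can fail to split when $p=|\lambda|$.

## 1. Introduction

Let $G=\mathrm{SL}_2$, a group scheme over $\mathbb Z$, with natural module $E$. Write $\operatorname{Sym}^n$ for symmetric powers, $\operatorname{Sym}_n$ for symmetric tensors, and $\Delta^\lambda$ for Weyl functors. Put
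$$H(P,m)=\operatorname{Sym}_P\operatorname{Sym}^mE,$$
with $H(P,m)=0$ if either argument is negative. Its character is the balanced $q$-analogue of $\binom{P+m}{m}$.

### Previous results

Over an arbitrary field, Hermite reciprocity and the Wronskian isomorphism describe $\Delta^\lambda\operatorname{Sym}^dE$ for one row and one column [AFPRW, McW]. Hooks were treated in [MW, G1]. The main theorem of [G2] says that, for $1\le m\le\min(n,d)$, the module $\Delta^{(n,m)}\operatorname{Sym}^dE$ has a filtration with layers, from bottom to top,
$$H(n+m,d-k)\otimes\Delta^{(n-k,m-k)}\operatorname{Sym}^kE,\qquad k=1,\dots,m. \tag{1}$$
This lifts a difference of two instances of a product rule in the Cartan subalgebra of $U_q(\mathfrak{sl}_2)$ [G3]. Khovanov [Kh] has since lifted the product rule itself, equivariantly for the torus of $G$.

For general $\lambda$, the results known to me concern characters or characteristic zero. Goodman, O'Hara and Stanton [GOS], building on Kirillov and Reshetikhin [KR], wrote the character of $\Delta^\lambda\operatorname{Sym}^dE$ as a sum of products of $q$-binomial coefficients; see also [PPS]. In characteristic zero, Raicu, Sam and Weyman [RSW] showed that $\bigoplus_d\Delta^\lambda\operatorname{Sym}^dE$ is free over $\bigoplus_dH(|\lambda|,d)$, computed the character of its generators, and proved a duality between $\lambda$ and $\lambda'$.

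Characters do not settle the modular question. For example, $H(P,m)$ and $H(m,P)$ have the same character, but need not be isomorphic in positive characteristic.

### New results

Fix a partition $\lambda$ of $N\ge1$ and put $r=\max(2,\ell(\lambda))$. A **configuration** is a sequence of partitions $\nu=(\nu^{(1)},\dots,\nu^{(r-1)})$ with
$$|\nu^{(a)}|=\lambda_{a+1}+\dots+\lambda_r.$$
Set $\nu^{(0)}=(1^N)$, $\nu^{(r)}=\varnothing$ and $Q_j(\mu)=\sum_i\min(j,\mu_i)$. For $1\le a<r$ and $j\ge1$, let $m_j^{(a)}$ be the number of parts of $\nu^{(a)}$ equal to $j$, and let
$$P_j^{(a)}=Q_j(\nu^{(a-1)})-2Q_j(\nu^{(a)})+Q_j(\nu^{(a+1)}).$$
The configuration is **admissible** if all $P_j^{(a)}\ge0$. In that case put
$$k(\nu)=\ell(\nu^{(1)}),\qquad L_\nu=\bigotimes_{a=1}^{r-1}\bigotimes_{j\ge1}H\big(P_j^{(a)},m_j^{(a)}\big).$$

A *$G$-lattice* is a $G$-module that is free of finite rank over $\mathbb Z$. A filtration whose layers are lattices remains a filtration after base change to any commutative ring.

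**Theorem A.** *For every partition $\lambda$ of $N$ there are $G$-lattices $W_{\lambda,k}$, $k\ge0$, with the following properties.*

1. *For every $d\ge0$, the module $\Delta^\lambda\operatorname{Sym}^dE$ has a filtration whose layers, from bottom to top, are $H(N,d-k)\otimes W_{\lambda,k}$ for $k=0,\dots,d$.*
2. *$W_{\lambda,k}$ has a filtration with one layer $L_\nu$ for each admissible $\nu$ with $k(\nu)=k$.*
3. *If $\lambda=(n,m)$ with $m\ge1$, then $W_{\lambda,k}\cong\Delta^{(n-k,m-k)}\operatorname{Sym}^kE$ for $1\le k\le m$, and $W_{\lambda,k}=0$ otherwise.*

*In particular, $\Delta^\lambda\operatorname{Sym}^dE$ has a filtration over $\mathbb Z$ with layers*
$$\operatorname{Sym}_N\operatorname{Sym}^{d-k(\nu)}E\ \otimes\ \bigotimes_{a,j}\operatorname{Sym}_{P_j^{(a)}}\operatorname{Sym}^{m_j^{(a)}}E, \tag{2}$$
*one for each admissible $\nu$ with $k(\nu)\le d$.*

Parts 1 and 3 recover (1). A hook $(b+1,1^c)$ has one admissible configuration, with $k(\nu)=c$ and $L_\nu=H(b,c)$; this recovers the hook theorem of [G1]. Taking characters in (2) gives the Goodman–O'Hara–Stanton identity.

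For a new example, take $\lambda=(3,2,1)$. The admissible configurations are $((2,1),(1))$ and $((1,1,1),(1))$. Over every field we obtain an exact sequence
$$0\to H(6,d-2)\otimes\operatorname{Sym}_3E\otimes E\to\Delta^{(3,2,1)}\operatorname{Sym}^dE\to H(6,d-3)\otimes\operatorname{Sym}^3E\otimes E\to0.$$

**Theorem B.** *The module $\bigoplus_d\Delta^\lambda\operatorname{Sym}^dE$ is free over the ring $\bigoplus_dH(N,d)$. For $0\le k<N$ there are isomorphisms of $G$-lattices*
$$W_{\lambda,k}^*\cong W_{\lambda',N-1-k}.$$

Together with Theorem A, this gives a two-column counterpart of (1). For $\lambda=(n,m)'$ the layers are
$$H(N,d-N+1+k)\otimes\big(\Delta^{(n-k,m-k)}\operatorname{Sym}^kE\big)^*,\qquad 1\le k\le m.$$

**Theorem C.** *Over a field of characteristic $p>N$, the module $\Delta^\lambda\operatorname{Sym}^dE$ is the direct sum of the modules (2), for every $d$. For each prime $p\ge5$, this conclusion fails in characteristic $p$ for $\lambda=(p-2,2)$ and $d=2$.*

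Section 8 adds a short $G$-equivariant lift of the product rule itself.

### Method

We realise the dual of $\Delta^\lambda\operatorname{Sym}^dE$ as a space of functions of $r$ binary forms. We substitute iterated partial fractions for the forms and filter by leading monomials. The zeros and poles of a leading coefficient then produce the numbers $P_j^{(a)}$.

Obtaining fermionic formulas from zeros and poles is an idea of Feigin and Stoyanovsky [FS], developed for fusion products by Ardonne and Kedem [AK]. Our substitution is modelled on the weight functions of Schechtman and Varchenko [SV]. Similar leading-term filtrations occur for Coulomb branches [BFN]. The new points are that the substitution is $G$-equivariant, and that the required orders of vanishing hold integrally.

## 2. Preliminaries

In Sections 2–4 we work over $\Bbbk$, which is either $\mathbb Z$ or a field.

Identify $V_d=\operatorname{Sym}^dE$ with the forms of degree $d$ in a vector variable $x=(x',x'')$. The bracket $[x,y]=x'y''-x''y'$ is $G$-invariant. The module $V_d^{\otimes N}$ consists of the polynomials in $N$ vector variables that are homogeneous of degree $d$ in each, and $H(N,d)$ consists of the symmetric ones.

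Identify $(\operatorname{Sym}_PV)^*$ with the homogeneous polynomials of degree $P$ on $V$, by $\phi(v)=\langle\phi,v^{\otimes P}\rangle$. Hermite reciprocity is the $G$-isomorphism
$$\eta:H(P,m)^*\xrightarrow{\ \sim\ }H(m,P),\qquad \eta(\phi)(w_1,\dots,w_m)=\phi\Big(\prod_{i=1}^m[x,w_i]\Big). \tag{3}$$
It is bijective by the fundamental theorem of symmetric polynomials. Indeed, the products of at most $P$ of the elementary symmetric polynomials $e_1,\dots,e_m$ form a basis of the symmetric polynomials of degree at most $P$ in each of $m$ variables.

Consider the graded domains
$$T=\bigoplus_{d\ge0}V_d^{\otimes N},\qquad R=T^{\mathfrak S_N}=\bigoplus_{d\ge0}H(N,d).$$
Index the tensor positions by the boxes of $\lambda$, and let $B,C\le\mathfrak S_N$ be the row and column groups. Put $\operatorname{Alt}_C=\sum_{\sigma\in C}\operatorname{sgn}(\sigma)\sigma$. By the definition of the Weyl functor,
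$$M:=\operatorname{Alt}_C(T^B)=\bigoplus_{d\ge0}\Delta^\lambda V_d.$$
This is a graded $G$-stable $R$-submodule of $T$.

We use three published facts.

* **(F1)** For $V$ free of finite rank, $\Delta^\lambda V$ is free, commutes with base change, and has character $s_\lambda$ [ABW, Theorem II.3.16].
* **(F2)** Let $\operatorname{des}$ denote the number of descents of a standard tableau. By [St, Proposition 7.19.12],
$$\operatorname{rank}M_d=\sum_{\tau\in\mathrm{SYT}(\lambda)}\binom{d-\operatorname{des}\tau+N}{N}.$$
* **(F3)** Rigged configurations and standard tableaux are equinumerous [KR, KSS]:
$$\sum_{\nu\text{ admissible}}\ \prod_{a,j}\binom{P_j^{(a)}+m_j^{(a)}}{m_j^{(a)}}=\#\mathrm{SYT}(\lambda).$$
The left side is $\sum_\nu\operatorname{rank}L_\nu$.

Let $A_d=M_d^*$. An element $F\in A_d$ is determined by the polynomial
$$F(f_1,\dots,f_r)=\big\langle F,\operatorname{Alt}_C(f_1^{\otimes\lambda_1}\otimes\dots\otimes f_r^{\otimes\lambda_r})\big\rangle$$
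on $V_d^r$, which is homogeneous of degree $\lambda_s$ in $f_s$. A column of height $h$ contributes the tensor $f_1\wedge\dots\wedge f_h$. Hence $F$ is invariant under all unitriangular substitutions
$$f_s\longmapsto f_s+\sum_{l<s}c_{sl}f_l. \tag{4}$$

**Lemma 1.** *Let $\nu$ be a configuration.*

(a) *If $P_j^{(a)}\ge0$ whenever $m_j^{(a)}>0$, then $\nu$ is admissible.*

(b) *If $\nu$ is admissible, then $P_j^{(a)}\le N$ and $\ell(\nu^{(a)})\le k(\nu)$ for $1\le a<r$ and $j\ge1$.*

*Proof.* (a) The function $j\mapsto Q_j(\mu)$ is concave, and it is linear on any interval whose interior contains no part of $\mu$. So $j\mapsto P_j^{(a)}$ is concave between consecutive elements of the set consisting of $0$, $N$ and the parts of $\nu^{(a)}$. It vanishes at $j=0$, is nonnegative at the parts, and equals $\lambda_a-\lambda_{a+1}\ge0$ for $j\ge N$. It is therefore nonnegative everywhere.

(b) Fix $j$ and put $y_a=Q_j(\nu^{(a-1)})-Q_j(\nu^{(a)})$. Then $P_j^{(a)}=y_a-y_{a+1}$, so $N\ge y_1\ge\dots\ge y_r\ge0$. This gives the first claim. The case $j=1$ gives the second. ∎

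## 3. Leading coefficients

Fix $d$. For $1\le a<r$ and $1\le i\le d$, introduce a vector variable $w_{ai}$ and a scalar variable $u_{ai}$. Let $z$ be one more vector variable. The group $G$ acts on the vector variables and fixes the $u_{ai}$. Put
$$\kappa_z(x,w)=\frac{[x,z]}{[x,w][w,z]},\qquad(\Theta_a\phi)(x)=\sum_{i=1}^du_{ai}\,\kappa_z(x,w_{ai})\,\phi(w_{ai}).$$
Define
$$\mathbf f_1=\prod_{i=1}^d[x,w_{1i}],\qquad \mathbf f_{s+1}=\mathbf f_1\cdot\Theta_1\cdots\Theta_s1\quad(1\le s<r).$$
The factors involving $z$ telescope, giving
$$\mathbf f_{s+1}=\sum_{i_1,\dots,i_s}\frac{u_{1i_1}\cdots u_{si_s}\ [x,z]\prod_{i\ne i_1}[x,w_{1i}]}{[w_{1i_1},w_{2i_2}]\cdots[w_{s-1,i_{s-1}},w_{si_s}]\,[w_{si_s},z]}. \tag{5}$$
So every $\mathbf f_s$ is a form of degree $d$ in $x$. For $F\in A_d$, write
$$\Phi(F)=F(\mathbf f_1,\dots,\mathbf f_r)=\sum_\alpha F_\alpha u^\alpha,$$
where $\alpha=(\alpha_{ai})$ runs over arrays of nonnegative integers. Put
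$$D_\alpha=\prod_{a=1}^{r-2}\prod_{i,j}[w_{ai},w_{a+1,j}]^{\min(\alpha_{ai},\alpha_{a+1,j})},\qquad
Z_\alpha=\prod_{a=1}^{r-1}\prod_{i<j}[w_{ai},w_{aj}]^{2\min(\alpha_{ai},\alpha_{aj})}.$$

**Lemma 2.**

(a) *For each $a$, $\Phi(F)$ is invariant under permutations of the $d$ pairs $(u_{ai},w_{ai})$, and is homogeneous of degree $\lambda_{a+1}+\dots+\lambda_r$ in $u_{a1},\dots,u_{ad}$. The coefficient $F_\alpha$ is homogeneous of degree $N\delta_{a1}-2\alpha_{ai}$ in $w_{ai}$.*

(b) *$F_\alpha$ is independent of $z$, and $F\mapsto F_\alpha$ is $G$-equivariant.*

(c) *$D_\alpha F_\alpha$ lies in the polynomial ring $\Bbbk[w]$.*

(d) *$\Phi$ is injective.*

*Proof.* (a) Each $\mathbf f_s$ has the stated symmetry. It is linear in $u_{a1},\dots,u_{ad}$ if $s>a$, and independent of them otherwise. Replacing one pair $(u_{ai},w_{ai})$ by $(c^2u_{ai},cw_{ai})$ multiplies every $\mathbf f_s$ by $c^{\delta_{a1}}$. The three claims follow.

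(b) Let $\tilde z$ be another vector variable. The Plücker relation gives
$$\kappa_z(x,w)-\kappa_{\tilde z}(x,w)=\frac{[z,\tilde z]}{[w,z][w,\tilde z]},$$
which is independent of $x$. So replacing $z$ by $\tilde z$ in $\Theta_a$ adds a constant to $\Theta_a\phi$.

Put $\phi_{as}=\Theta_a\cdots\Theta_{s-1}1$, with $\phi_{ss}=1$. By descending induction on $a$, the replacement adds to $\phi_{as}$ a linear combination of the $\phi_{al}$ with $a\le l<s$, with coefficients independent of $x$. For $a=1$, this says that $(\mathbf f_1,\dots,\mathbf f_r)$ changes by a substitution (4). Hence $\Phi(F)$ is independent of $z$.

The forms are built from brackets. Therefore $\Phi(\gamma F)(u,w,z)=\Phi(F)(u,\gamma^{-1}w,\gamma^{-1}z)$ for $\gamma\in G$, and equivariance follows.

(c) The bracket $[w_{ai},w_{a+1,j}]$ occurs at most once in the denominator of a term of (5). It occurs only if that term contains both $u_{ai}$ and $u_{a+1,j}$. So $D_\alpha F_\alpha$ can be written with a denominator that is a product of brackets $[w_{ai},z]$. By (b), it can also be written with a denominator in $\Bbbk[w]$. These denominators are coprime in the unique factorisation domain $\Bbbk[w,z]$, which proves (c).

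(d) We may assume that $\Bbbk$ is an algebraically closed field. Put $z=(1,0)$, $x=(\xi,1)$ and $w_{ai}=(t_{ai},1)$, for any distinct scalars $t_{ai}$. Then $\kappa_z(x,w_{ai})=1/(\xi-t_{ai})$. With $h=\prod_i(\xi-t_{1i})$ we have
$$\mathbf f_1=h,\qquad\mathbf f_{s+1}=\sum_ib_{si}\frac{h}{\xi-t_{1i}},$$
where
$$(b_{si})_i=U_1X_1\cdots U_{s-1}X_{s-1}\,(u_{si})_i.$$
Here $U_a=\operatorname{diag}(u_{ai})$, and $X_a=\big((t_{ai}-t_{a+1,j})^{-1}\big)_{i,j}$ is an invertible Cauchy matrix.

By induction on $s$, each $u_{si}$ is a rational function of the $b$'s. Thus the $b_{si}$ are algebraically independent. The forms $h/(\xi-t_{1i})$ give a basis of $V_d/\Bbbk h$. If $\Phi(F)=0$, it follows from (4) that $F(h,f_2,\dots,f_r)=0$ for all $f_2,\dots,f_r$. The scalar multiples of such forms $h$ are dense in $V_d$, so $F=0$. ∎

Order arrays lexicographically, reading first $\alpha_{11},\dots,\alpha_{1d}$, then $\alpha_{21},\dots,\alpha_{2d}$, and so on. Order configurations in the same way, padding partitions with zeros. This order on configurations does not depend on $d$.

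Say that $\nu$ *fits* $d$ if each of $\nu^{(1)},\dots,\nu^{(r-1)}$ has at most $d$ parts. If so, regard $\nu$ as an array. If not, set $F_\nu=0$. Define $G$-submodules
$$A_d^{\le\nu}=\{F:F_\mu=0\text{ for all configurations }\mu>\nu\},$$
$$A_d^{<\nu}=\{F:F_\mu=0\text{ for all configurations }\mu\ge\nu\}.$$

Sorting the rows of an array into decreasing order can only increase the array. By Lemma 2(a), if $F\in A_d^{\le\nu}$ then $F_\alpha=0$ for *all* arrays $\alpha>\nu$. By Lemma 2(a) and (d), $A_d^{<\nu}=0$ for the smallest configuration. These submodules therefore form a filtration of $A_d$.

The next lemma supplies orders of vanishing in every characteristic.

**Lemma 3.** *Let $O$ be a discrete valuation ring with uniformiser $\varepsilon$ and fraction field $K$. Let $J$ lie in the subring $O[u+v,\varepsilon v]$ of $O[u,v]$. If $(uv)^c$ divides $J$ in $K[u,v]$, then $J\in\varepsilon^{2c}O[u,v]$.*

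*Proof.* Put $X=u+v$ and $Y=\varepsilon v$. Then $\varepsilon^2uv=Y(\varepsilon X-Y)$ is a primitive polynomial in $O[X,Y]$. By Gauss's lemma, its $c$-th power divides $J$ in $O[X,Y]$, and hence in $O[u,v]$. ∎

**Lemma 4.** *If $\nu$ fits $d$ and $F\in A_d^{\le\nu}$, then $Z_\nu$ divides $D_\nu F_\nu$ in $\Bbbk[w]$.*

*Proof.* The brackets in $Z_\nu$ are pairwise nonassociate primes, so we treat one at a time. Fix $a$ and $i<j$, and put
$$b=\nu_i^{(a)},\quad c=\nu_j^{(a)},\quad u=u_{ai},\quad v=u_{aj}.$$
Thus $b\ge c$. By multihomogeneity and independence of $z$, we may set $z=(1,0)$ and $w_{a'i'}=(t_{a'i'},1)$ for all $a',i'$, with the $t_{a'i'}$ indeterminates. Let $O$ be the localisation of $\Bbbk[t]$ at the prime $\varepsilon=t_{aj}-t_{ai}$. All denominators in (5) are units of $O$.

Let $O'$ be the polynomial ring over $O$ in the variables $u_{a'i'}$ other than $u$ and $v$. Each coefficient of each form $\mathbf f_s$ has the shape
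$$g_0+ug_1+vg_2,\qquad g_0,g_1,g_2\in O'.$$
By symmetry, exchanging $t_{ai}$ and $t_{aj}$ exchanges $g_1$ and $g_2$. Hence $g_1\equiv g_2\pmod\varepsilon$, and
$$ug_1+vg_2=(u+v)g_1+\varepsilon v\cdot\frac{g_2-g_1}{\varepsilon}.$$
It follows that $\Phi(F)\in O'[u+v,\varepsilon v]$.

Let $J\in O[u+v,\varepsilon v]$ be the coefficient in $\Phi(F)$ of the monomial in the other variables whose exponents are given by $\nu$. Then $J$ is homogeneous of degree $b+c$ in $u,v$, and its coefficient of $u^bv^c$ is $F_\nu$.

A term of $J$ with $u$-exponent greater than $b$ would correspond to an array greater than $\nu$, so there is none. By symmetry, there is no term with $v$-exponent greater than $b$. Thus $(uv)^c$ divides $J$. Lemma 3 gives $F_\nu\in\varepsilon^{2c}O$, so $\varepsilon^{2c}$ divides the polynomial $D_\nu F_\nu$. ∎

**Proposition 5.** *We have $A_d^{\le\nu}=A_d^{<\nu}$ unless $\nu$ is admissible and $k=k(\nu)\le d$. In the latter case,*
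$$c_\nu(F)=D_\nu F_\nu/Z_\nu$$
*defines a $G$-homomorphism $c_\nu:A_d^{\le\nu}\to(R_{d-k}\otimes L_\nu)^*$ with kernel $A_d^{<\nu}$.*

*Proof.* If $\nu$ does not fit $d$, the two submodules agree by definition. By Lemma 1(b), an admissible $\nu$ fits $d$ exactly when $k(\nu)\le d$. So suppose that $\nu$ fits $d$. By Lemmas 2 and 4, $c_\nu$ is a $G$-map to $\Bbbk[w]$ with the stated kernel.

We compute the degree of $c_\nu(F)$ in $w_{ai}$. If $\nu_i^{(a)}=0$, it is $N\delta_{a1}$. If $\nu_i^{(a)}=j\ge1$, the three factors have degrees
$$\begin{aligned}
\deg F_\nu&=N\delta_{a1}-2j,\\
\deg D_\nu&=Q_j(\nu^{(a-1)})+Q_j(\nu^{(a+1)})-N\delta_{a1},\\
\deg Z_\nu&=2Q_j(\nu^{(a)})-2j.
\end{aligned}$$
The correction in the second line appears because there are no variables $w_{0i}$, while $Q_j(\nu^{(0)})=N$. Thus $c_\nu(F)$ is homogeneous of degree $P_j^{(a)}$ in $w_{ai}$.

If $c_\nu\ne0$, these degrees are nonnegative, and $\nu$ is admissible by Lemma 1(a).

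Finally, each of $F_\nu$, $D_\nu$ and $Z_\nu$ is symmetric in the variables $w_{ai}$ with a given $a$ and a given value of $\nu_i^{(a)}$. For admissible $\nu$, therefore,
$$c_\nu(F)\in H(d-k,N)\otimes\bigotimes_{a,j}H\big(m_j^{(a)},P_j^{(a)}\big).$$
By (3), this module is $(R_{d-k}\otimes L_\nu)^*$. ∎

## 4. Identification of the layers

Define graded $G$-submodules of $M$ by taking annihilators:
$$M_d^{\ge\nu}=(A_d^{<\nu})^\perp,\qquad M_d^{>\nu}=(A_d^{\le\nu})^\perp.$$
They form a finite filtration of $M$. Over $\mathbb Z$, the submodules $A_d^{\le\nu}$ and $A_d^{<\nu}$ are saturated, being kernels of maps to torsion-free groups. So for every $\Bbbk$ under consideration,
$$M_d^{\ge\nu}/M_d^{>\nu}=(A_d^{\le\nu}/A_d^{<\nu})^*.$$
As usual, $R(-k)$ denotes $R$ with its generator placed in degree $k$.

**Theorem 6.** *The submodules $M^{\ge\nu}$ and $M^{>\nu}$ are $R$-submodules. They are equal if $\nu$ is not admissible. If $\nu$ is admissible, there is a $G$-equivariant isomorphism of graded $R$-modules*
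$$R(-k(\nu))\otimes L_\nu\ \cong\ M^{\ge\nu}/M^{>\nu}.$$

*Proof.* The assertion for inadmissible $\nu$ is part of Proposition 5.

**Step 1: compatibility with $R$.** Let $e\le d$, and choose a basis $(\phi_\beta)$ of $R_{d-e}^*$. The transpose of multiplication $R_{d-e}\otimes M_e\to M_d$ sends $F\in A_d$ to some $\sum_\beta\phi_\beta\otimes F^\beta$, with $F^\beta\in A_e$. In terms of polynomials,
$$F(gf_1,\dots,gf_r)=\sum_\beta\phi_\beta(g)\,F^\beta(f_1,\dots,f_r)\qquad(g\in V_{d-e},\ f_s\in V_e).$$

Set $u_{ai}=0$ for all $a$ and all $i>e$. The forms $\mathbf f_s$ of degree $d$ then become the forms $\mathbf f_s$ of degree $e$, multiplied by $g=\prod_{i>e}[x,w_{1i}]$. Hence, for every configuration $\mu$ that fits $e$,
$$F_\mu=\sum_\beta\eta(\phi_\beta)\,F^\beta_\mu. \tag{6}$$
The $\eta(\phi_\beta)$ are linearly independent polynomials in the variables $w_{1i}$ with $i>e$, and these variables do not occur in $F_\mu^\beta$. So $F\in A_d^{\le\nu}$ implies that all $F^\beta\in A_e^{\le\nu}$, and likewise for $<\nu$. Thus $M^{>\nu}$ and $M^{\ge\nu}$ are $R$-submodules.

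Now let $\nu$ be admissible and take $e=k=k(\nu)$. By Lemma 1(b), $\nu$ fits $k$. The polynomials $D_\nu$ and $Z_\nu$ are the same for all $d\ge k$. So (6) gives
$$c_\nu(F)=\sum_\beta\phi_\beta\otimes c_\nu(F^\beta)\qquad(F\in A_d^{\le\nu}).$$
The transposes of the maps $c_\nu$, for $d\ge k$, assemble into a $G$-map
$$\pi_\nu:R(-k)\otimes L_\nu\longrightarrow M^{\ge\nu}/M^{>\nu}.$$
The preceding identity says that $\pi_\nu(\rho\otimes l)=\rho\,\pi_\nu(1\otimes l)$. Hence $\pi_\nu$ is $R$-linear.

**Step 2: fields.** Let $\Bbbk$ be a field. By Proposition 5, every $\pi_\nu$ is surjective. Suppose that one of them has a nonzero kernel. Since $R$ is a domain and the source is free, that kernel contains a shifted copy of $R$.

For fixed $k$ we have $\dim R_{d-k}\sim d^N/N!$ as $d\to\infty$. Using (F2), we obtain
$$\#\mathrm{SYT}(\lambda)=\lim_{d\to\infty}\frac{N!}{d^N}\dim M_d\le\Big(\sum_{\nu\text{ admissible}}\dim L_\nu\Big)-1.$$
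This contradicts (F3). So every $\pi_\nu$ is an isomorphism. In particular, $\dim A_d^{\le\nu}$ and $\dim A_d^{<\nu}$ do not depend on the field.

**Step 3: the integers.** Let $\mathbb F$ be a field, and indicate base rings by subscripts. By (F1), $A_{d,\mathbb Z}\otimes\mathbb F=A_{d,\mathbb F}$. The maps $F\mapsto D_\mu F_\mu$ commute with base change. By saturation, we get an injection
$$A_{d,\mathbb Z}^{\le\nu}\otimes\mathbb F\hookrightarrow A_{d,\mathbb F}^{\le\nu}.$$
It is bijective for $\mathbb F=\mathbb Q$, and hence for every $\mathbb F$ by the last sentence of Step 2. The same holds for $<\nu$.

Thus $c_\nu$ induces a map of lattices
$$A_{d,\mathbb Z}^{\le\nu}/A_{d,\mathbb Z}^{<\nu}\to(R_{d-k}\otimes L_\nu)^*$$
that becomes an isomorphism over every field. It is therefore an isomorphism, and so is its transpose. ∎

## 5. Proof of Theorem A

Work over $\mathbb Z$. Let $R_+$ be the ideal of elements of positive degree, and define
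$$W_{\lambda,k}=(M/R_+M)_k.$$

The layers in Theorem 6 are free graded $R$-modules. So the filtration splits as a filtration of graded $R$-modules, although not necessarily equivariantly. Hence $M$ is graded free. Moreover, $M/R_+M$ inherits a $G$-filtration with a layer $L_\nu$ in degree $k(\nu)$ for each admissible $\nu$. This proves part 2.

Let $M_{(k)}$ be the $R$-submodule generated by the elements of degree at most $k$. It is $G$-stable. Since $M$ is graded free, $M_{(k)}/M_{(k-1)}$ is freely generated by its component of degree $k$, which is $W_{\lambda,k}$. Multiplication therefore gives a $G$-isomorphism
$$R(-k)\otimes W_{\lambda,k}\cong M_{(k)}/M_{(k-1)}.$$
Taking components of degree $d$ proves part 1.

For part 3, let $\lambda=(n,m)$. A configuration is a partition $\nu$ of $m$. It is always admissible, because $P_j=N-2Q_j(\nu)\ge n-m$. So $W_{\lambda,k}=0$ unless $1\le k\le m$. For such $k$, put $\bar\lambda=(n-k,m-k)$.

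Over $\mathbb Q$, the module $A_k$ is spanned by products of $m$ minors of size two of the coefficient matrix of $(f_1,f_2)$ and $n-m$ coefficients of $f_1$. This follows by pairing the column tensors of Section 2 with pure tensors. Over $\mathbb Z$, the module $A_k$ consists of all integer polynomials in this span, because the dual of a surjection of lattices has saturated image. Its submodule $W_{\lambda,k}^*$ consists of those $F$ for which $F(gf_1,gf_2)$ vanishes identically whenever $\deg g>0$.

The resultant of two forms of degree $k$ is $G$-invariant and vanishes on pairs with a common factor. By Bézout's determinant formula, it is a form of degree $k$ in the minors of size two. So multiplication by the resultant is a $G$-map
$$(\Delta^{\bar\lambda}V_k)^*\longrightarrow W_{\lambda,k}^*. \tag{7}$$
This map is injective over every field. It remains to compare ranks.

If $\bar\lambda$ is empty, both ranks are one. Otherwise, deleting the first column is a bijection $\nu\mapsto\bar\nu$ from partitions of $m$ with exactly $k$ parts to partitions of $m-k$ with at most $k$ parts. It satisfies
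$$P_1(\nu)=N-2k,\qquad m_1(\nu)=k-\ell(\bar\nu),$$
$$P_{j+1}(\nu)=P_j(\bar\nu),\qquad m_{j+1}(\nu)=m_j(\bar\nu)\qquad(j\ge1).$$
Thus $L_\nu=H(N-2k,k-\ell(\bar\nu))\otimes L_{\bar\nu}$. By parts 1 and 2 for $\bar\lambda$, these are exactly the layers of $\Delta^{\bar\lambda}V_k$. The ranks agree, so (7) is an isomorphism. ∎

## 6. Proof of Theorem B

Freeness was proved in Section 5. The module attached to $\lambda'$ is $M'=\operatorname{Alt}_B(T^C)$. Let
$$\Omega=\prod_{i<j}[x_i,x_j]\in T_{N-1}.$$
For $s\in T^B$ and $t\in T^C$, put
$$\langle\operatorname{Alt}_Cs,\operatorname{Alt}_Bt\rangle=\frac{\operatorname{Alt}_{\mathfrak S_N}(st)}{\Omega}=\sum_{\sigma\in\mathfrak S_N/C}\sigma\Big(t\,\frac{\operatorname{Alt}_Cs}{\Omega}\Big). \tag{8}$$
The middle expression lies in $R$. The last expression shows that the value depends on $s$ only through $\operatorname{Alt}_Cs$. By symmetry, it depends on $t$ only through $\operatorname{Alt}_Bt$. So (8) is a well-defined $G$-equivariant $R$-bilinear pairing $M\times M'\to R$, which lowers degrees by $N-1$.

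By (F2) and freeness, a homogeneous $R$-basis of $M$ has degrees $\operatorname{des}\tau$, for $\tau\in\mathrm{SYT}(\lambda)$. Transposing tableaux shows that a homogeneous basis of $M'$ has degrees $N-1-\operatorname{des}\tau$. The Gram matrix of (8) is therefore square, and its determinant is homogeneous of degree zero. So the determinant is an integer. We show that it is nonzero in every field.

Over a field, let $K$ be the fraction field of $T$. The group $\mathfrak S_N$ acts faithfully on $K$, and $K^C/K^{\mathfrak S_N}$ is separable. The last expression in (8) is the trace form of this extension, evaluated on $t$ and $(\operatorname{Alt}_Cs)/\Omega$.

Every element of $K^C$ can be written as $t/\rho$ with $t\in T^C$ and $\rho\in R$: replace its denominator by the product of all $\mathfrak S_N$-translates of that denominator. Since the trace form is nondegenerate, every nonzero element of $M$ pairs nontrivially with $M'$. Hence the Gram determinant is nonzero over this field.

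The determinant is therefore $\pm1$. Modulo $R_+$, we obtain a perfect $G$-invariant pairing of $M/R_+M$ with $M'/R_+M'$. It pairs degree $k$ with degree $N-1-k$. ∎

## 7. Proof of Theorem C

We use the following standard facts about tilting modules for $G$ over a field of characteristic $p$ [D; J, II.4 and II.E].

* Direct summands of tensor powers of $E$ are tilting.
* $\operatorname{Ext}^1_G$ vanishes between tilting modules.
* For $p\le n\le2p-2$, the indecomposable tilting module of highest weight $n$ has character $\chi_n+\chi_{2p-2-n}$, where $\chi_n$ is the character of $V_n$.

Suppose that $p>N$. Let $\nu$ be admissible, and put $k=k(\nu)\le N$. By Theorem 6 and Lemma 1(b), every layer of $M_k$ is a tensor product of modules $H(P,m)$ with $P,m\le N<p$. Each such $H(P,m)$ is a direct summand of $E^{\otimes Pm}$. So all these layers are tilting.

The surjection $M_k^{\ge\nu}\to L_\nu$ therefore has a $G$-equivariant section. Its $R$-linear extension is an equivariant section of $M^{\ge\nu}\to R(-k)\otimes L_\nu$. Thus the filtration splits in all degrees at once.

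Now let $p\ge5$, $\lambda=(p-2,2)$ and $d=2$. All hook lengths of $\lambda$ are less than $p$. A nonzero scalar multiple of the Young symmetriser is therefore an idempotent, and its image on $V_2^{\otimes p}$ is $\Delta^\lambda V_2$. Since $V_2$ is a direct summand of $E^{\otimes2}$, the module $\Delta^\lambda V_2$ is a direct summand of $E^{\otimes 2p}$.

The layer for $\nu=(2)$ is $H(p,1)\otimes H(p-4,1)$. Its character is
$$\chi_p\chi_{p-4}=\chi_4+\chi_6+\dots+\chi_{2p-4}.$$
The character of a tilting module of highest weight $2p-4$ contains $\chi_2$ with positive multiplicity. So this layer is not tilting, and it is not a direct summand of $\Delta^\lambda V_2$. ∎

## 8. The product rule

The resultant also gives a $G$-equivariant integral lift of the product rule of [G3], complementing the torus-equivariant lift in [Kh]. Over a field, one can alternatively derive the statement from the secant bundles of [RS].

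**Proposition D.** *Let $n,m,d\ge0$ and $d\le e\le d+n$. Then $H(n,d)\otimes H(m,e)$ has a filtration over $\mathbb Z$ with layers*
$$H(n+m,t)\otimes H(n-e+t,d-t)\otimes H(m-d+t,e-t),\qquad0\le t\le d.$$

*Proof.* The dual module $I$ consists of the polynomials of bidegree $(n,m)$ on $V_d\times V_e$. For $0\le t\le d$, let $I_t$ consist of those $F$ for which $F(hf,hg)$ vanishes identically in $(h,f,g)\in V_t\times V_{d-t}\times V_{e-t}$. Put $I_{d+1}=I$. Binary forms factor over an algebraically closed field, so
$$0=I_0\subseteq I_1\subseteq\dots\subseteq I_{d+1}.$$

Let $F\in I_{t+1}$. We claim that $\operatorname{Res}(f,g)$ divides $F(hf,hg)$. For $t<d$, the latter vanishes whenever $f$ and $g$ have a common linear factor, and the resultant is absolutely irreducible in every characteristic. For $t=d$, the form $f$ is a scalar, $\operatorname{Res}(f,g)=f^{e-d}$, and $e-d\le n$. This proves the claim over fields, and Gauss's lemma gives it over $\mathbb Z$.

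The quotient has degrees $n+m$, $n-e+t$ and $m-d+t$ in $h$, $f$ and $g$. Hence $I_{t+1}/I_t$ embeds equivariantly in the dual of the stated layer. Over a field, all these embeddings are bijective by the Pfaff–Saalschütz identity [G3]:
$$\binom{n+d}{d}\binom{m+e}{e}=\sum_{t=0}^d\binom{n+m+t}{t}\binom{n+d-e}{d-t}\binom{m+e-d}{e-t}.$$
Over $\mathbb Z$, the $I_t$ are saturated and are kernels of maps compatible with base change. Step 3 of the proof of Theorem 6 therefore applies without change. Dualising completes the proof. ∎
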